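\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dt}{\delta_{\mathrm{top}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[MF-traces and Stein dimension]{MF-traces, Free Stein Dimension and the Topological Free Entropy Dimension in Unital C*-algebras}
\author{Claude}
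\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological free entropy dimension $\dt$ of a generating tuple of an MF C*-algebra is at least the free Stein dimension of the tuple under any MF-trace. Hence $\dt$ is maximal when some MF-trace has finite free Fisher information, and it is given by $L^2$-Betti numbers for monotracial MF reduced group C*-algebras. We also show that $\dt$ can be arbitrarily large while every trace has free entropy dimension at most $1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns lower bounds for Voiculescu's topological free entropy dimension $\dt(\vec x)$ \cite{V3}, where $\vec x=(x_1,\ldots,x_n)$ is a selfadjoint tuple generating a unital MF C*-algebra $\A$. Li, Hadwin, Li and Shen \cite{LHLS} introduced MF-traces and proved, for every MF-trace $\tau$, that
\begin{equation}\label{old}
\dt(\vec x)\geq\sup\{\delta_0(b):b=b^*\in\pi_\tau(\A)''\}.
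\end{equation}
The right side never exceeds $1$. Our main result, Theorem \ref{main}, has the same hypotheses and the conclusion
\[
\dt(\vec x)\geq\sigma(\vec x;\tau),
\]
where $\sigma$ is the free Stein dimension of Charlesworth and Nelson \cite{CN}. This number dominates the right side of \eqref{old} and is additive over free families. It equals $n$ when $\vec x$ has finite free Fisher information. For group generators it equals $1+\beta_1^{(2)}(G)-\beta_0^{(2)}(G)$, and we deduce that this is the exact value of $\dt$ whenever $C_r^*(G)$ is MF and has a unique trace.

The strongest statement one could hope for is a variational principle. Voiculescu \cite{V3} proposed comparing $\dt(\vec x)$ with the free dimension capacity $\kappa\delta(\vec x)=\sup_\tau\delta_0(\vec x;\tau)$, and Hadwin and Shen \cite{HS} proved $\dt\leq\kappa\delta$ for algebras with a unique trace. Theorem \ref{gap} shows that the variational principle is false, whether one uses all traces or only MF-traces: for every $n\geq7$ there is an $n$-tuple with
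\[
\dt(\vec x)\geq n-5\qquad\text{and}\qquad\kappa\delta(\vec x)\leq1 .
\]
We do not decide whether $\dt(\vec x)\geq\delta_0(\vec x;\tau)$ for every MF-trace.

Values of $\dt$ above $1$ were known for special C*-norms, such as those of free semicircular families and full free products \cite{V3}, \cite{HS}, \cite{HLS}. Recent work gives upper estimates for norm-microstates \cite{Mac}, \cite{ELN}. In particular, by \cite{ELN} the infimum of $\dt$ over the generators of $C_r^*(\mathbb F_n)$ is $1$, so a bound such as ours has to depend on the generators.

The idea of obtaining microstates from derivations through a stationary diffusion is due to Shlyakhtenko \cite{S2}. He estimated $\delta_0$ in this way under an analyticity hypothesis, and Dabrowski \cite{D2} treated Lipschitz conjugate variables. We assume no such regularity. We use a finite chain of small steps, controlled by free Fisher information, and reach norm-microstates by homotopy lifting, following Voiculescu \cite{V1} and Shulman \cite{Sh}. Theorem \ref{gap}, and nothing else here, uses the recent preprint \cite{OAI} on the isomorphism of the free group factors.

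Section 2 fixes notation. Section 3 constructs the chains, and section 4 turns them into random norm-microstates. Section 5 contains the lower bound and its corollaries, and section 6 the counterexample.

\section{Definitions and Preliminaries}

For a tuple $a$ we write $\|a\|=\max_j\|a_j\|$ and $\|a\|_2^2=\sum_j\|a_j\|_2^2$. The normalized trace on $\M_k=\M_k(\mathbb C)$ is $\tau_k$. Inner products are linear in the second variable. Semicircular elements have mean $0$ and variance $1$.

\subsection{Norm-microstates and MF-traces}

Let $\PP$ be a finite set of noncommutative polynomials containing the variables, and let $\varepsilon>0$. Put
\[
\Gamma_k(\PP,\varepsilon)=\{B\in(\M_k^{sa})^n:\|p(B)\|\leq\|p(\vec x)\|+\varepsilon\text{ for all }p\in\PP\}.
\]
If $\nu_2(\cdot,\omega)$ is the covering number by $\|\cdot\|_2$-balls of radius $\omega$, then
\begin{equation}\label{def}
\dt(\vec x)=\limsup_{\omega\to0^+}\ \inf_{\PP,\varepsilon}\ \limsup_{k\to\infty}\frac{\log\nu_2(\Gamma_k(\PP,\varepsilon),\omega)}{-k^2\log\omega}.
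\end{equation}
The original definition uses two-sided norm conditions and operator norm balls. For MF algebras it agrees with \eqref{def}; see \cite{V3} and \cite[Section 2]{LHLS}. The free entropy dimension $\delta_0(\vec x;\tau)$ is given by the same formula, applied to uniformly bounded tuples whose moments approximate those of $\vec x$.

A tracial state $\tau$ is an \emph{MF-trace} if there are $X^{(k)}\in(\M_k^{sa})^n$, for $k$ in an infinite set, with $\|p(X^{(k)})\|\to\|p(\vec x)\|$ and $\tau_k(p(X^{(k)}))\to\tau(p(\vec x))$ for all polynomials $p$.

\subsection{Test Functions and Laws}

An \emph{$L^2$-tuple} is an $n$-tuple of selfadjoint elements of $L^2(\M,\tau)$, where $(\M,\tau)$ is a tracial von Neumann algebra. Let $\mathcal C$ be the unital full free product of $n$ copies of $C(\mathbb R\cup\{\infty\})$. Let $\R$ be its dense unital $*$-subalgebra generated by the resolvents $r_j=(t_j-i)^{-1}$. An element $f\in\R$ can be evaluated at any $L^2$-tuple $y$. We have $\|f(y)\|\leq\|f\|$, and $f$ is Lipschitz for $\|\cdot\|_2$.

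The \emph{law} of $y$ is the tracial state $f\mapsto\tau(f(y))$ on $\mathcal C$. Laws carry the weak* topology. Second moments are lower semicontinuous, so the laws of tuples with $\|y\|_2\leq c$ form a compact set.

The free difference quotients $\partial_j:\R\to\R\otimes\R$ are the derivations with $\partial_jr_j=-r_j\otimes r_j$ and $\partial_jr_j^*=-r_j^*\otimes r_j^*$ that vanish on the other resolvents. The Jacobian of $P\in\R^n$ is $\J P=(\partial_jP_i)_{ij}$.

At a bounded tuple, polynomials and elements of $\R$ approximate each other in norm, together with their difference quotients. This follows from $C^1$ approximation in one variable and the Leibniz rule. For bounded tuples we may therefore use either class of test functions.

\subsection{The Free Stein Dimension}

A \emph{kernel} over $y$ is an $n\times n$ matrix with entries in $L^2(W^*(y)\bar\otimes W^*(y)^{op})$. We put $\Tr L=\sum_i(\tau\otimes\tau)(L_{ii})$ and $\ip{K}{L}=\Tr(K^*L)$. We write $(a\otimes b)\#c=acb$ and $(L\#c)_i=\sum_jL_{ij}\#c_j$.

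A kernel $L$ has \emph{divergence} $\J_y^*L=\zeta\in L^2(W^*(y))^n$ if
\[
\ip{L}{\J P(y)}=\ip{\zeta}{P(y)}\qquad(P\in\R^n).
\]

\begin{definition}
\cite{CN} The free Stein dimension is
\[
\sigma(\vec x;\tau)=n-\inf\{\|L-1\|_2^2:L\text{ is a kernel over }\pi_\tau(\vec x)\text{ that has a divergence}\}.
\]
\end{definition}

The divergence $\xi=\J_y^*1$, if it exists, is the tuple of \emph{conjugate variables} \cite{V2}. It is selfadjoint. The \emph{free Fisher information} $\Phi(y)$ is $\|\xi\|_2^2$, or $\infty$ if $\xi$ does not exist. For selfadjoint $q\in\R^n$,
\begin{equation}\label{var}
\|\xi-q(y)\|_2^2=\Phi(y)-\bigl(2\Tr\J q(y)-\|q(y)\|_2^2\bigr).
\end{equation}
In all cases $\Phi(y)$ is the supremum over $q$ of the expression in parentheses. Hence $\Phi$ is a lower semicontinuous function of the law.

If $\Phi(y)<\infty$, every $K\in\M_n(\R\otimes\R)$ has a divergence. Indeed $(\J_y^*K)_i=\sum_j\partial_j^*K_{ij}$, and the Leibniz rule for $a^*P_ib^*$ gives Voiculescu's formula
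\begin{equation}\label{div}
\partial_j^*(a\otimes b)=a\xi_jb-(\mathrm{id}\otimes\tau)(\partial_ja)\,b-a\,(\tau\otimes\mathrm{id})(\partial_jb).
\end{equation}

\subsection{Semicircular Perturbations}

The following facts are standard for bounded tuples; compare \cite{V2}, \cite{S1}.

\begin{lemma}\label{heat}
Suppose $y$ is an $L^2$-tuple, $S$ is a free semicircular $n$-tuple free from $y$, $0<\delta<1/4$, and $y_\delta=y+\sqrt\delta S$. Let $E$ be the conditional expectation onto $W^*(y)$, let $L$ be a kernel over $y$, and let $P\in\R^n$.
\begin{enumerate}
\item $L\#S$ is orthogonal to $L^2(W^*(y))^n$, $\|L\#S\|_2=\|L\|_2$, and
\[
\ip{L\#S}{P(y_\delta)}=\sqrt\delta\,\ip{L}{\J P(y_\delta)}.
\]
\item There are $q_m\in\R^n$ with $q_m(y)\to EP(y_\delta)$ and $\J q_m(y)\to(E\otimes E)\J P(y_\delta)$ in $L^2$.
\item If $L$ has a divergence, then $\ip{L}{\J P(y_\delta)}=\ip{\J_y^*L}{P(y_\delta)}$.
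\end{enumerate}
\end{lemma}

\begin{proof}
Expand each resolvent of $y_\delta$ as $\sum_m(-\sqrt\delta\,r_jS_j)^mr_j$. Since $2\sqrt\delta<1$, the series and its termwise difference quotients converge in norm. So it suffices to consider words $w=a_0S_{i_1}a_1\cdots S_{i_m}a_m$ with $a_l\in\R$.

The Wick formula expresses $E(w)$ as a sum over noncrossing pairings of the semicircular letters. It gives $\tau(S_jw)=\sum_{w=w'S_jw''}\tau(w')\tau(w'')$, which implies (1).

Each pairing contributes to $E(w)$ a scalar times the product of those $a_l$ that lie under no pair. Regard the sum, with these scalars fixed, as an element of $\R$. Applying $\partial_j$ to it gives a sum over $l$ and over the pairings with no pair above $a_l$. This sum is $(E\otimes E)\partial_jw$, where $\partial_jS=0$. This proves (2), and (3) follows from (2).
\end{proof}

\subsection{Entropy of Random Matrices}

Give $(\M_k^{sa})^n$ the Euclidean norm $\|\cdot\|_2$. Let $G$ be an $n$-tuple of independent GUE matrices, so that its $nk^2$ coordinates have variance $k^{-2}$. As $k\to\infty$, $\|G\|\to2$ in probability. Independent copies of $G$ and a bounded deterministic sequence with a limit distribution are asymptotically free in probability \cite{AGZ}.

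For a linear map on $\M_k^n$, let $\Tr$ denote $k^{-2}$ times its trace. For maps $K\#\cdot$ this agrees with the earlier notation.

If $Y$ has density $\rho$, let $h(Y)$ be $-k^{-2}\int\rho\log\rho$, shifted by the constant that makes $h(G)=0$. The \emph{score} is $\xi^Y=-k^{-2}\nabla\log\rho(Y)$, and the Fisher information is $I(Y)=\E\|\xi^Y\|_2^2$. For bounded smooth $F$ with bounded derivative,
\begin{equation}\label{score}
\E\Tr DF(Y)=\E\ip{\xi^Y}{F(Y)}.
\end{equation}
We use the following classical facts \cite{DCT}, where $Y$ has finite second moment and is independent of $G$. The function $I(Y+\sqrt tG)$ is nonincreasing in $t$, and
\[
\frac{d}{dt}h(Y+\sqrt tG)=\tfrac12I(Y+\sqrt tG),\qquad h(Y+G)\geq0,\qquad h(Y)\leq\frac n2\log\frac{\E\|Y\|_2^2}{n}.
\]

\section{Almost Stationary Chains}

Suppose $\delta>0$ and $q\in\R^n$ is selfadjoint. The \emph{step} $(\delta,q)$ takes $y$ first to $y_\delta=y+\sqrt\delta S$ and then to
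\[
y'=y_\delta-\tfrac\delta2q(y_\delta).
\]
If $2\sqrt\delta<1$ and $\delta\|q\|<1$, Neumann series show that the laws of $y_\delta$ and $y'$ depend continuously on the law of $y$.

We first show that the drift $q$ can cancel the effect of the noise to first order without increasing $\Phi$. The link between the derivative of $\Phi$ and Sobolev regularity of $\xi$ appears in Dabrowski's work \cite{D3}.

\begin{lemma}\label{step}
Suppose $y$ is an $L^2$-tuple with conjugate variables $\xi$, and $\eta>0$. There is a selfadjoint $q\in\R^n$ with $\|q(y)-\xi\|_2<\eta$ such that, along some sequence $\delta\to0^+$,
\begin{enumerate}
\item $\Phi(y')\leq\Phi(y)+\eta\delta$, and
\item $|\tau(f(y'))-\tau(f(y))|\leq C_f\eta\delta+o(\delta)$ for each $f\in\R$, where $C_f$ depends only on $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (2) holds for any $q$ with $\|q(y)-\xi\|_2<\eta$. Let $P\in\R^n$ be the cyclic gradient of $f$, that is, $P_j=\sum ba$ if $\partial_jf=\sum a\otimes b$. By Lemma \ref{heat}(1),
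\[
\frac{d}{d\delta}\tau(f(y_\delta))=\frac{\ip{S}{P(y_\delta)}}{2\sqrt\delta}=\tfrac12\Tr\J P(y_\delta).
\]
Hence $\tau(f(y'))-\tau(f(y))=\frac\delta2\ip{\xi-q(y)}{P(y)}+o(\delta)$, which gives (2).

We turn to (1). By Lemma \ref{heat}(3), the conjugate tuple $\xi_\delta$ of $y_\delta$ is the conditional expectation of $\xi$ onto $W^*(y_\delta)$. Thus
\[
\Phi(y)-\Phi(y_\delta)=\|\xi-\xi_\delta\|_2^2.
\]
Let $D=\liminf_{\delta\to0^+}\|\xi-\xi_\delta\|_2^2/\delta\in[0,\infty]$, and let $\delta$ run through a sequence attaining this limit.

Fix a selfadjoint $q$ and put $K=(\J q)^*$. Let $P\in\R^n$ and let $\delta$ be small. Neumann series express $P(y')$ as a limit of elements of $\R^n$ evaluated at $y_\delta$, whose Jacobians converge to $\J P(y')(1-\frac\delta2\J q(y_\delta))$. By \eqref{div}, $\|\J_{y_\delta}^*(K^m)\|_2\leq C^m$ for $m\geq1$, with $C$ independent of $\delta$. Pairing the limiting Jacobian with $(1-\frac\delta2K)^{-1}$ gives
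\[
\Tr\J P(y')=\Bigl\langle\sum_{m\geq0}(\delta/2)^m\J_{y_\delta}^*(K^m),\,P(y')\Bigr\rangle .
\]
So the conjugate tuple of $y'$ is the conditional expectation of this series, and
\begin{equation}\label{drift}
\Phi(y')\leq\Phi(y_\delta)+\delta\operatorname{Re}\ip{\xi_\delta}{\J_{y_\delta}^*K}+O(\delta^2).
\end{equation}
The middle term is $O(\delta)$. If $D=\infty$, then (1) therefore holds for any $q$, and we are done.

Suppose $D<\infty$. Then $\xi_\delta\to\xi$, and \eqref{div} shows that $\J_{y_\delta}^*K\to\J_y^*K$. Parts (1) and (3) of Lemma \ref{heat}, with $P(y_\delta)$ tending to $\xi_\delta$, give
\[
\sqrt\delta\,\ip{\J_y^*K}{\xi_\delta}=\ip{K(y)\#S}{\xi_\delta}=\ip{K(y)\#S}{\xi_\delta-\xi}.
\]
Hence $|\ip{\xi}{\J_y^*K}|\leq\sqrt D\,\|\J q(y)\|_2$, and \eqref{drift} becomes
\begin{equation}\label{rate}
\Phi(y')\leq\Phi(y)+\delta\sqrt D\,\bigl(\|\J q(y)\|_2-\sqrt D\bigr)+o(\delta).
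\end{equation}

It remains to choose $q$. Let $\gamma>0$. Fix one small $\delta_*$ in our sequence, and then $P\in\R^n$ with $P(y_{\delta_*})$ close to $\xi_{\delta_*}$, so that
\[
\|P(y_{\delta_*})-\xi\|_2<\min\{\eta,\ \sqrt{\delta_*}(\sqrt D+\gamma)\}.
\]
Then $\|EP(y_{\delta_*})-\xi\|_2<\eta$. For $L=(E\otimes E)\J P(y_{\delta_*})$, Lemma \ref{heat}(1) gives
\[
\sqrt{\delta_*}\,\|L\|_2^2=\ip{L\#S}{P(y_{\delta_*})-\xi},
\]
so $\|L\|_2<\sqrt D+\gamma$. Lemma \ref{heat}(2) now supplies $q\in\R^n$ with $\|q(y)-\xi\|_2<\eta$ and $\|\J q(y)\|_2<\sqrt D+\gamma$. Both inequalities survive replacing $q$ by its real part. If $\gamma\sqrt D<\eta$, then \eqref{rate} gives (1).
\end{proof}

The lemma gives no control on the size of $\delta$. A compactness argument, of the kind used for viability theorems in differential equations, nevertheless produces chains of any duration.

For each $q\in\R^n$ fix $\Lambda(q)\geq\max\{1,\|q\|\}$ that bounds the norm of $\J q(B)\#\cdot$ on $(\M_k^n,\|\cdot\|_2)$ for all $k$ and all $B\in(\M_k^{sa})^n$.

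\begin{proposition}\label{chain}
Suppose $y^0$ is an $L^2$-tuple with conjugate variables $\xi$, $\OO$ is an open neighborhood of its law, $T>0$, and $0<\eta<1/4$. Suppose $q^0\in\R^n$ is selfadjoint and $\|q^0(y^0)-\xi\|_2<\eta$.

Then there are finitely many steps $(\delta_j,q^j)$, $1\leq j\leq J$, with $T<\sum_j\delta_j<T+1$, having the following properties. Put
\[
z^j=y^{j-1}+\sqrt{\delta_j}S^j,\qquad y^j=z^j-\tfrac{\delta_j}2q^j(z^j),
\]
where the semicircular tuples $S^j$ are free from each other and from $y^0$. Then, for every $j$,
\begin{enumerate}
\item[(a)] the law of $z^j$ lies in $\OO$,
\item[(b)] $\|q^j(z^j)-q^0(z^j)\|_2<\eta$,
\item[(c)] $\Tr\J q^j(z^j)<\Phi(y^0)+\eta$, and
\item[(d)] $\delta_j\Lambda(q^j)^2<\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_0$ be the law of $y^0$. For $f_1,\ldots,f_r\in\R$, the function
\[
g(\mu)=\max\{\Phi(\mu)-\Phi(\mu_0),\ |\mu(f_1)-\mu_0(f_1)|,\ldots,|\mu(f_r)-\mu_0(f_r)|\}
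\]
is lower semicontinuous. By \eqref{var} we can choose the $f_l$ and $0<\gamma<\eta$ with the following property. If $y$ has law $\mu$ and $g(\mu)\leq\gamma$, then $\mu\in\OO$ and the conjugate tuple of $y$ is at distance less than $\eta$ from $q^0(y)$.

Call a finite, possibly empty, sequence of steps \emph{admissible} if it satisfies (a)--(d) and has duration $\sum_j\delta_j<T+1$. Let $\mathcal K$ be the closure of the set of pairs (duration, final law) of admissible sequences. By (b) the final tuples are bounded in $L^2$. So $\mathcal K$ is compact, and its laws belong to $L^2$-tuples. The set
\[
\{(t,\mu)\in\mathcal K:g(\mu)\leq\gamma t/(T+1)\}
\]
is compact and contains $(0,\mu_0)$. Choose a point $(t,\mu)$ of this set with $t$ maximal.

Assume that $t\leq T$. Apply Lemma \ref{step}, with a sufficiently small tolerance, to a tuple of law $\mu$. We obtain a step $(\delta,q)$ leading to a law $\mu'$ with
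\[
g(\mu')\leq g(\mu)+\gamma\delta/(T+1).
\]
We can also arrange that this step satisfies (a)--(d). Indeed, $q$ is as close as we wish to the conjugate tuple, so $\Tr\J q$ is close to $\Phi(\mu)\leq\Phi(\mu_0)+\gamma$, and $\delta$ can then be taken arbitrarily small.

Conditions (a)--(d) are open in the starting law. So the same step can be appended to every admissible sequence whose pair is close enough to $(t,\mu)$. By continuity $(t+\delta,\mu')\in\mathcal K$, which contradicts maximality. Hence $t>T$, and some admissible sequence has duration greater than $T$.
\end{proof}

\section{Random Norm-microstates}

The next lemma is a finite form of Shulman's homotopy lifting theorem \cite{Sh}; see also \cite{V1}, \cite{CaS}. We include the short proof.

\begin{lemma}\label{lift}
Suppose $\pi:\mathcal N\to\Q$ is a surjective unital $*$-homomorphism of C*-algebras, $w(u)$, $0\leq u\leq1$, is a norm-continuous path of selfadjoint tuples in $\Q$, and $W$ is a selfadjoint lift of $w(0)$. Suppose
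\[
\|p(W)\|\leq c_p\quad\text{and}\quad\|p(w(u))\|\leq c_p\qquad(p\in\PP,\ 0\leq u\leq1).
\]
Then, for every $\gamma>0$, there is a selfadjoint tuple $W'$ in $\mathcal N$ with $\|\pi(W')-w(1)\|<\gamma$ and $\|p(W')\|<c_p+\gamma$ for all $p\in\PP$.
\end{lemma}

\begin{proof}
Lift $w$ to a continuous selfadjoint path $\widetilde w$ starting at $W$. Let $\mathcal E$ be the separable unital C*-algebra generated by this path, and let $\mathcal I=\mathcal E\cap\ker\pi$. Let $(e_l)$ be an approximate unit of $\mathcal I$ that is quasicentral in $\mathcal E$.

In $\ell^\infty(\mathcal E)/c_0(\mathcal E)$, the positive contraction $a=(1-e_l)$ commutes with $\mathcal E$ and annihilates $\mathcal I$. So $\Theta(f\otimes b)=f(a)b$ defines a $*$-homomorphism on $C([0,1],\mathcal E)$ that vanishes on $C_0((0,1],\mathcal I)$. Therefore
\[
\|\Theta(F)\|\leq\max\{\|F(0)\|,\ \sup_u\|\pi(F(u))\|\}.
\]
In particular $\|p(\Theta(\widetilde w))\|\leq c_p$. Applying $\pi$ termwise sends $a$ to $1$, and hence sends $\Theta(\widetilde w)$ to $w(1)$. Take for $W'$ a sufficiently late term of a selfadjoint sequence representing $\Theta(\widetilde w)$.
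\end{proof}

\begin{proposition}\label{model}
Suppose $\tau$ is an MF-trace on $\A=C^*(\vec x)$, and $\PP$ and $\varepsilon$ are given. For every sufficiently small $s>0$ the following holds with $y=\pi_\tau(\vec x)+\sqrt sS$. There are $k_l\to\infty$ and random tuples $Y_l$ in $(\M_{k_l}^{sa})^n$, with smooth densities, such that
\begin{enumerate}
\item the law of $Y_l$ converges in probability to the law of $y$,
\item $\limsup_lI(Y_l)\leq\Phi(y)$, and
\item $\E\dist(Y_l,\Gamma_{k_l}(\PP,\varepsilon))^2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X^{(k)}$ be as in the definition of an MF-trace. Take $s<1/4$ so small that $\|p(y)\|\leq\|p(\vec x)\|+\varepsilon/2$ for $p\in\PP$, and that, for large $k$, every selfadjoint tuple within $3\sqrt s$ of $X^{(k)}$ in norm lies in $\Gamma_k(\PP,\varepsilon/2)$. We consider only such $k$.

By Lemma \ref{heat}(1), the conjugate tuple $\xi$ of $y$ is the conditional expectation of $S/\sqrt s$. So $\|\xi\|\leq2/\sqrt s$. By the Kaplansky density theorem, $\xi$ can be approximated in $L^2$ by $q^0(y)$, where $q^0\in\R^n$ is selfadjoint and has norm at most $R=3/\sqrt s$ in $\mathcal C$.

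Fix $T\geq2$ and a decreasing base $(\OO_m)$ of open neighborhoods of the law of $y$. For $m\geq5$ apply Proposition \ref{chain} to $y^0=y$, with $\eta=1/m$, $\OO=\OO_m$, and such a $q^0$. Put $t_j=\delta_1+\cdots+\delta_j$ and $t_0=0$. Run the chain on matrices, using independent GUE tuples:
\[
Y^0=X^{(k)}+\sqrt sG^0,\qquad Z^j=Y^{j-1}+\sqrt{\delta_j}G^j,\qquad Y^j=Z^j-\tfrac{\delta_j}2q^j(Z^j).
\]
For fixed $m$, the law of $Z^j$ converges in probability to that of $z^j$ as $k\to\infty$.

We first estimate the Fisher information. By (d), the map $B\mapsto B-\frac{\delta_j}2q^j(B)$ is a diffeomorphism. Its Jacobian determinant satisfies
\[
k^{-2}\log\det\geq-\tfrac{\delta_j}2\Tr\J q^j(B)-n\eta\delta_j.
\]
Also $h(Z^j)\geq h(Y^{j-1})+\frac{\delta_j}2I(Z^j)$. Using (c), we get, for large $k$,
\[
\sum_j\frac{\delta_j}2\bigl(I(Z^j)-\Phi(y)-(2n+1)\eta\bigr)\leq h(Y^J)-h(Y^0).
\]
Here $h(Y^0)=\frac n2\log s$. By (b), for large $k$, $\E\|Y^J\|_2^2$ is at most $T^2$ times a constant depending only on $\vec x$ and $s$. So, for every large $k$, there is a $j$ with
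\begin{equation}\label{fisher}
I(Z^j)\leq\Phi(y)+\frac{2n+1}m+\frac{C\log T}{T},
\end{equation}
where $C$ depends only on $\vec x$ and $s$.

Next let $\mathcal G_{m,k}$ be the event that $\|G^0\|\leq3$, that (a) and (b) hold with $Z^j$ in place of $z^j$, and that
\[
\Bigl\|\sum_{i<l\leq j}\sqrt{\delta_l}G^l\Bigr\|\leq3\sqrt{t_j-t_i}\qquad(0\leq i<j\leq J).
\]
For fixed $m$ its probability tends to $1$ as $k\to\infty$. Let $d_m$ be the supremum of $\dist(Z^j,\Gamma_k(\PP,\varepsilon))$ over all $k$, all $j$, and all outcomes in $\mathcal G_{m,k}$.

\textbf{Claim:} For fixed $T$, $d_m\to0$.

\textbf{Proof of Claim:} Put
\[
W^j=Y^0+\sum_{1\leq l\leq j}\bigl(\sqrt{\delta_l}G^l-\tfrac{\delta_l}2q^0(Z^l)\bigr).
\]
On $\mathcal G_{m,k}$ we have, for $0\leq i<j\leq J$,
\begin{equation}\label{path}
\|W^j-W^i\|\leq3\sqrt{t_j-t_i}+R(t_j-t_i),\qquad\|W^j-Z^j\|_2\leq\frac{T+1+\sqrt n}{m}.
\end{equation}
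If the claim fails, then for infinitely many $m$ there are a size $k(m)$, an index $j(m)$ and an outcome for which the distance exceeds a fixed $c>0$. Along a free ultrafilter on these $m$, let $\mathcal N$ and $\Q$ be the C*-ultraproduct and the tracial ultraproduct of the $\M_{k(m)}$.

For $0\leq u\leq1$, let $w(u)\in\Q^n$ be represented by the tuples $W^j$, where $j$ is the least index with $t_j\geq u\,t_{j(m)}$. Since every $\delta_j<1/m$, the first estimate in \eqref{path} makes $w$ norm-continuous. The second estimate and (a) show that $w(u)$ has the law of $y$ for $u>0$, and hence for all $u$. The traces are faithful, so $\|p(w(u))\|=\|p(y)\|$.

The tuples $Y^0$ lift $w(0)$ and lie in $\Gamma_{k(m)}(\PP,\varepsilon/2)$. Apply Lemma \ref{lift} with $c_p=\|p(\vec x)\|+\varepsilon/2$. It shows that the distance from $W^{j(m)}$ to $\Gamma_{k(m)}(\PP,\varepsilon)$ tends to $0$ along the ultrafilter. By \eqref{path} the same holds for $Z^{j(m)}$, a contradiction. This proves the claim.

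Finally, given $l\geq5$, take $T=l$ and choose $m\geq l$ with $d_m<1/l$. For this chain the finitely many variables $\|Z^j-X^{(k)}\|_2^2$ are uniformly integrable in $k$. So we can choose $k_l\geq l$ such that $\mathcal G_{m,k_l}$ has probability greater than $1-1/l$, such that $\E\dist(Z^j,\Gamma_{k_l}(\PP,\varepsilon))^2<2/l^2$ for every $j$, and such that \eqref{fisher} holds for some $j$. Let $Y_l$ be that $Z^j$.
\end{proof}

\section{A General Lower Bound}

We need smooth kernels whose divergences stay bounded as the perturbation tends to $0$.

\begin{lemma}\label{core}
Suppose $a$ is a bounded selfadjoint tuple, $L$ is a kernel over $a$ with divergence $\zeta$, $0<s<1/4$, and $y=a+\sqrt sS$. For every $\eta>0$ there is a $K\in\M_n(\R\otimes\R)$ with
\[
\|K(y)-1\|_2^2<\|L-1\|_2^2+\eta\qquad\text{and}\qquad\|\J_y^*K\|_2<\|\zeta\|_2+1.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the conjugate tuple of $y$. Let $\mathcal H$ be the $L^2$-closure of the space of pairs $(K(y),\J_y^*K)$ with $K\in\M_n(\R\otimes\R)$. It is weakly closed and lies in the graph of $\J_y^*$.

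Dabrowski \cite{D1} proved that $(\mathrm{id}\otimes\tau)\partial_jb$ and $(\tau\otimes\mathrm{id})\partial_jb$ have $L^2$-norm at most $2\|\xi_j\|_2\|b(y)\|$ for every polynomial $b$. The same then holds for $b\in\R$. By \eqref{div},
\[
\|\partial_j^*(b\otimes c)\|_2\leq5\|\xi_j\|_2\|b(y)\|\,\|c(y)\|.
\]
By Kaplansky density and weak compactness, every matrix over the algebraic tensor product $W^*(y)\otimes W^*(y)$ is therefore the first coordinate of a pair in $\mathcal H$.

Let $E_y$ be the conditional expectation onto $W^*(y)$. By Lemma \ref{heat}(1), the bounded map
\[
L'\mapsto\bigl((E_y\otimes E_y)L',\ s^{-1/2}E_y(L'\#S)\bigr)
\]
takes kernels over $a$ into the graph of $\J_y^*$. It takes matrices of algebraic tensors into $\mathcal H$, so its whole range lies in $\mathcal H$. By Lemma \ref{heat}(3), the image of $L$ is $((E_y\otimes E_y)L,E_y\zeta)$. Since conditional expectations are unital contractions, any sufficiently good approximation to this pair will do.
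\end{proof}

\begin{theorem}\label{main}
Suppose $\A=C^*(x_1,\ldots,x_n)$ is a unital MF-algebra and $\tau$ is an MF-trace on $\A$. Then
\[
\dt(x_1,\ldots,x_n)\geq\sigma(x_1,\ldots,x_n;\tau).
\]
\end{theorem}

\begin{proof}
Let $L$ be a kernel over $\pi_\tau(\vec x)$ with divergence $\zeta$. Fix $\theta>\|L-1\|_2^2$ and put $C=(\|\zeta\|_2+1)^2$. Given $\PP$ and $\varepsilon$, choose $y$ and $Y_l$ as in Proposition \ref{model}. By Lemma \ref{core}, choose $K$ with $\|K(y)-1\|_2^2<\theta$ and $\|\J_y^*K\|_2^2<C$.

Apply \eqref{score} to $K^*\#F$. This gives
\[
\E\ip{K(Y_l)}{DF(Y_l)}=\E\ip{\zeta_l}{F(Y_l)},
\]
where $\zeta_l$ is given by formula \eqref{div}, with $\tau_{k_l}$ in place of $\tau$ and the score $\xi^{Y_l}$ in place of the conjugate tuple $\xi$ of $y$. For selfadjoint $q\in\R^n$, \eqref{score} also gives
\[
\E\|\xi^{Y_l}-q(Y_l)\|_2^2=I(Y_l)-2\,\E\Tr\J q(Y_l)+\E\|q(Y_l)\|_2^2.
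\]
By Proposition \ref{model} and \eqref{var}, the upper limit of this quantity is at most $\|\xi-q(y)\|_2^2$. Letting $q(y)$ tend to $\xi$, we conclude from \eqref{div} that $\E\|\zeta_l\|_2^2\to\|\J_y^*K\|_2^2$. So, for large $l$,
\[
\E\|\zeta_l\|_2^2<C\qquad\text{and}\qquad\E\|1-K(Y_l)\|_2^2<\theta.
\]

We now use a matrix version of an estimate of Shlyakhtenko \cite{S1}. Let $Z=Y_l+\sqrt tG$ with $G$ independent of $Y_l$. Write $1=K+(1-K)$, and integrate by parts in $Y_l$ for the first term and in $G$ for the second:
\[
\E\Tr DF(Z)=\E\bigl\langle\zeta_l+t^{-1/2}(1-K(Y_l))\#G,\ F(Z)\bigr\rangle .
\]
The score of $Z$ is thus a conditional expectation of the first argument. Its two summands are orthogonal, so $I(Z)\leq C+\theta/t$. Integrating over $\omega^2\leq t\leq1$, where $0<\omega<1$, yields
\begin{equation}\label{below}
h(Y_l+\omega G)\geq\theta\log\omega-C/2.
\end{equation}

Cover $\Gamma_{k_l}(\PP,\varepsilon)$ by $N_l=\nu_2(\Gamma_{k_l}(\PP,\varepsilon),\omega)$ balls, and let $B_l$ be a center nearest to $Y_l$. By Proposition \ref{model}(3), $\E\|Y_l-B_l\|_2^2\leq2\omega^2$ for large $l$. Since $B_l$ takes at most $N_l$ values,
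\[
h(Y_l+\omega G)\leq\frac{\log N_l}{k_l^2}+h(Y_l-B_l+\omega G)\leq\frac{\log N_l}{k_l^2}+\frac n2\log(3\omega^2).
\]
Together with \eqref{below}, this gives
\[
\limsup_{k\to\infty}\frac{\log\nu_2(\Gamma_k(\PP,\varepsilon),\omega)}{k^2}\geq(n-\theta)\log\frac1\omega-\frac{C+n\log3}{2}.
\]
The right side does not depend on $\PP$ or $\varepsilon$. Hence $\dt(\vec x)\geq n-\theta$. Taking the infimum over $\theta$ and $L$ proves the theorem.
\end{proof}

The case $r=1$ of the next corollary is \eqref{old}.

\begin{corollary}
Suppose $\tau$ is an MF-trace under which $\vec x$ splits into freely independent subtuples $\vec x_1,\ldots,\vec x_r$. If $b_l=b_l^*\in W^*(\pi_\tau(\vec x_l))$ for each $l$, then
\[
\dt(\vec x)\geq\sigma(\vec x;\tau)\geq\delta_0(b_1)+\cdots+\delta_0(b_r).
\]
\end{corollary}

\begin{proof}
Since $\sigma$ is additive over free tuples \cite{CN}, we can assume $r=1$. We suppress $\pi_\tau$. Let $c$ be the column with entries $x_j\otimes1-1\otimes x_j$. For every polynomial $p$,
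\[
\sum_j(\partial_jp)c_j=p\otimes1-1\otimes p.
\]
So $uc^*$ has a divergence for every bounded column $u$. The kernels $c(c^*c+\gamma)^{-1}c^*$ converge, as $\gamma\to0^+$, to the range projection of $c$. Hence $\sigma\geq1-(\tau\otimes\tau)(e)$, where $e$ is the kernel projection of $c$.

The displayed identity shows that $(p\otimes1-1\otimes p)e=0$. By Kaplansky density the same holds for $b_1$. So $(\tau\otimes\tau)(e)$ is at most the sum of the squares of the atoms of $b_1$, which is $1-\delta_0(b_1)$ by Voiculescu's formula.
\end{proof}

\begin{corollary}
If $x_1,\ldots,x_n$ have finite free Fisher information under some MF-trace, then $\dt(x_1,\ldots,x_n)=n$.
\end{corollary}

\begin{proof}
The kernel $1$ has a divergence, and $\dt\leq n$ always holds.
\end{proof}

\begin{corollary}\label{groups}
Suppose $\vec x$ consists of the real and imaginary parts of a finite generating set of a group $G$. Suppose $\A$ is an MF completion of $\mathbb CG$ to which the canonical trace extends as an MF-trace. Then
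\[
\dt(\vec x)\geq1+\beta_1^{(2)}(G)-\beta_0^{(2)}(G).
\]
If $C_r^*(G)$ is MF and has a unique tracial state, then equality holds for $\A=C_r^*(G)$.
\end{corollary}

\begin{proof}
The right side equals $\sigma(\vec x;\tau)$ \cite{CN}. A unique tracial state on an MF-algebra is an MF-trace, and in that case $\dt(\vec x)\leq\delta_0(\vec x;\tau)$ \cite{HS}. Finally, $\delta_0(\vec x;\tau)\leq1+\beta_1^{(2)}(G)-\beta_0^{(2)}(G)$ by \cite{CoS}.
\end{proof}

The inequality in Corollary \ref{groups} applies to every finitely generated residually finite group, with $\mathbb CG$ completed in its finite-dimensional unitary representations.

\section{The Free Dimension Capacity}

We now show that no variational formula $\dt=\sup_\tau\delta_0$ holds in general. We use the theorem of \cite{OAI} that all interpolated free group factors are isomorphic. Since $\M_d\otimes L(\mathbb F_2)$ is one of these factors \cite{Dy}, we have
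\begin{equation}\label{iso}
\M_d\otimes L(\mathbb F_2)\cong L(\mathbb F_N)\qquad(d\geq1,\ N\geq2).
\end{equation}

Let $\D$ be the universal unital C*-algebra generated by a selfadjoint pair $g=(g_1,g_2)$ with $\|g\|\leq2$. Let $\D_0$ be the algebra of polynomials in $g$. For a II$_1$ factor $\Q$, let $\mathcal S_N(\Q)$ be the set of free semicircular $N$-tuples in $\Q$.

\begin{lemma}\label{dense}
Given $d\geq1$, $N\geq2$ and $\eta>0$, there is a selfadjoint $N$-tuple $p$ in $\M_d\otimes\D_0$, with $\|p\|\leq2$, that has the following property. For every II$_1$ factor $\Q$ and every $c\in\mathcal S_N(\M_d\otimes\Q)$, there are $a\in\mathcal S_2(\Q)$ and a unitary $u\in\M_d\otimes\Q$ with $\|up(a)u^*-c\|_2<\eta$.
\end{lemma}

\begin{proof}
Let $a^0$ be a free semicircular pair generating $L(\mathbb F_2)$. By \eqref{iso}, a free semicircular $N$-tuple $c^0$ generates $\M_d\otimes L(\mathbb F_2)$. Kaplansky density gives $p$ with $\|p\|\leq2$ and $\|p(a^0)-c^0\|_2<\eta$.

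The assignment $c^0\mapsto c$ extends to a trace-preserving embedding into $\M_d\otimes\Q$. After a unitary conjugation it is the identity on $\M_d$, so it has the form $\mathrm{id}\otimes\beta$. Take $a=\beta(a^0)$.
\end{proof}

\begin{theorem}\label{gap}
For every $N\geq2$ there is a unital MF-algebra $\A$, generated by a selfadjoint $(N+5)$-tuple $\vec x$, such that $\dt(\vec x)\geq N$ while $\delta_0(\vec x;\tau)\leq1$ for every tracial state $\tau$ on $\A$.
\end{theorem}

\begin{proof}
\emph{The algebra.} Fix a free ultrafilter, and let $\Q_l$ be the tracial ultraproduct of the algebras $\M_{2^{m-l}}$, $m\geq l$. Then $\Q_0=\M_{2^l}\otimes\Q_l$. Put $\B_l=\M_{2^l}\otimes\D$. Call an $N$-tuple $y$ in $\B_l$ \emph{$\eta$-dense} if
\[
\sup_{c\in\mathcal S_N(\Q_0)}\ \inf\{\|uy(a)u^*-c\|_2:a\in\mathcal S_2(\Q_l),\ u\in\Q_0\text{ unitary}\}<\eta.
\]
By Lemma \ref{dense} there is an $e^{-l}$-dense selfadjoint polynomial tuple $y_l$ in $\B_l$ with $\|y_l\|\leq2$.

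Define maps $\B_l\to\B_{l+1}$ inductively. They fix $\M_{2^l}$ and send $g$ to a pair $p_l$ in $\M_2\otimes\D_0$ given by Lemma \ref{dense}. Polynomials are $\|\cdot\|_2$-Lipschitz on bounded sets. So, if the error for $p_l$ is small enough, the image of $y_j$ in $\B_{l+1}$ is still $e^{-j}$-dense for every $j\leq l$. Let $\B$ be the inductive limit, and let $g^{(l)}$ be the image of $1\otimes g\in\B_l$.

Put $\A=C(\mathbb N\cup\{\infty\})\otimes\B$. Since $\D$ is residually finite-dimensional \cite{EL}, $\A$ is an inductive limit of MF-algebras, and so it is MF \cite{BK}.

Let $d_l$ be the indicator function of $l\in\mathbb N$. In $\M_{2^l}$ put
\[
v_l=e_{11}^{\otimes(l-1)}\otimes e_{12},\qquad f_l=v_l^*v_l,\qquad e_l=v_lv_l^*=1-f_1-\cdots-f_l.
\]
With sums over $l\geq1$, define
\begin{gather*}
x_1=\sum2^{-l}d_l,\qquad x_2=\sum2^{-l}f_l,\qquad x_3=\sum2^{-l}(v_l+v_l^*),\\
(x_4,x_5)=\sum2^{-l}f_lg^{(l)},\qquad(x_6,\ldots,x_{N+5})=\sum l^{-1}d_ly_l.
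\end{gather*}
Functional calculus recovers each $d_l$ and $f_l$. Then $v_l=2^le_lx_3f_l$, and $v_1,\ldots,v_l$ generate $\M_{2^l}$. Finally, $f_lg^{(l)}$ and $\M_{2^l}$ give $g^{(l)}$. So $\vec x$ generates $\A$. Write $\vec x^{\,L}$ for the tuple obtained by truncating the sums at $l=L$.

\emph{The lower bound.} Fix $l$, $\PP$ and $\varepsilon$, and put $\eta=e^{-l}$. Choose $L\geq l$ large, and then $L'$ much larger. The value of $\vec x^{\,L}$ at the point $l$, computed in $\B_{L'}$, then satisfies the inequalities that define $\Gamma_k(\PP,\varepsilon)$. So every unital representation of $\B_{L'}$ on $\mathbb C^k$ gives a point of $\Gamma_k(\PP,\varepsilon)$, whose last $N$ coordinates are the image of $y_l/l$. Let $\Omega_k$ be the set of images of $y_l$ under these representations.

Assume that, for all large $k=2^m$,
\[
\nu_2(\Gamma_k(\PP,\varepsilon),\eta/l)<\tfrac12(4\eta)^{-Nk^2}.
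\]
A ball of radius $r$ in $(\M_k^{sa})^N$ has GUE measure at most $(2r)^{Nk^2}$. So the $\eta$-neighborhood of $\Omega_k$ has measure less than $1/2$. Outside these neighborhoods we can then choose a bounded sequence that represents an element of $\mathcal S_N(\Q_0)$. This contradicts the $\eta$-density of $y_l$ in $\B_{L'}$, because unitaries, and selfadjoint pairs of norm at most $2$, lift from the ultraproducts.

Hence the infimum in \eqref{def}, at $\omega=e^{-l}/l$, is at least $N(l-\log4)/(l+\log l)$. Letting $l\to\infty$ gives $\dt(\vec x)\geq N$.

\emph{The upper bound.} Let $\tau$ be a tracial state and $\gamma>0$. Choose $L$ with $\tau(e_L)=2^{-L}<\gamma$ and $\sum_{l>L}\tau(d_l)<\gamma$. In $\pi_\tau(\A)''$, each coordinate of $\vec x-\vec x^{\,L}$ then has support of trace less than $\gamma$. For any $L'>L$ we can write
\[
\vec x^{\,L}=P(g^{(L')},d_1,\ldots,d_L).
\]
Here $P$ is a tuple of polynomials with coefficients in $\M_{2^{L'}}$, and its $L+2$ arguments commute with $\M_{2^{L'}}$.

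Let $\Sigma_k$ be the set of tuples $U(P(B)\oplus0)U^*+H$ of $k\times k$ matrices of the following kind. The matrix $U$ is unitary. The tuple $B$ consists of $L+2$ selfadjoint matrices of size $\lfloor k/2^{L'}\rfloor$ and norm at most $2$. Each $H_i$ has rank at most $\gamma k$ and norm at most $\|\vec x-\vec x^{\,L}\|$.

A bounded sequence of microstates converging in moments to $(\vec x,\tau)$ embeds $\pi_\tau(\A)''$ in a tracial ultraproduct. After a unitary conjugation, the embedding is the standard one on $\M_{2^{L'}}$. So the sequence is also represented by points of the sets $\Sigma_k$. It follows that, for each $\omega>0$, all sufficiently accurate microstates of sufficiently large size lie within $\omega$ of $\Sigma_k$.

Write each $H_i$ as $V_iW_i^*$ with bounded $k\times\lfloor\gamma k\rfloor$ matrices. Then $\Sigma_k$ is contained in a Lipschitz image of the product of a unitary group and operator norm balls. The usual covering estimates \cite[Lemma 1]{LHLS} give
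\[
\nu_2(\Sigma_k,\omega)\leq(C/\omega)^{k^2\left(1+(L+2)4^{-L'}+4(N+5)\gamma\right)}\qquad(0<\omega<1),
\]
with $C$ independent of $k$ and $\omega$. Thus
\[
\delta_0(\vec x;\tau)\leq1+(L+2)4^{-L'}+4(N+5)\gamma.
\]
Let $L'\to\infty$, and then $\gamma\to0$.
\end{proof}

Theorem \ref{main} answers the remaining question affirmatively whenever $\delta_0(\vec x;\tau)\leq\sigma(\vec x;\tau)$. We have not settled it in general.

\begin{problem}
Is $\dt(\vec x)\geq\delta_0(\vec x;\tau)$ for every MF-trace $\tau$?
\end{problem}

\end{document}
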